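\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\gc}{\mathfrak c}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\ZF}{\mathbf{ZF}}
\newcommand{\DC}{\mathbf{DC}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\bL}{\mathbf L}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\cA}{\mathscr A}
\newcommand{\cU}{\mathscr U}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{The size of a definable nonstandard model\\ of the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
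\maketitle

\begin{abstract}
We determine, for every uncountable $\kappa$, how small a definable
$\kappa$-saturated elementary extension of the reals can be made in $\ZFC$.
For countable saturation the answer is $2^{\gc}$, even for models of
arithmetic. Under GCH there is a definable fully saturated extension of
cardinality $\aleph_{\omega+1}$, and consistently no smaller one.
In $\ZF+\DC$, nonstandard models of the reals may exist while none of them
is definable.
\end{abstract}

\section*{Introduction}

By an \emph{extension} we mean an elementary extension of $\R$ in the language
that names all finitary relations on $\R$. Kanovei and Shelah \cite{KS} proved
in $\ZFC$ that some countably saturated extension is definable.\footnote{A
structure is \emph{$\kappa$-saturated} if it realizes every finitely
satisfiable set of fewer than $\kappa$ formulas $\varphi(x)$ with parameters.
Countable saturation, in the sense of \cite{KS}, is the case $\kappa=\aleph_1$.
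When $\kappa$ exceeds the size of the language this is the usual
model-theoretic notion. A structure $M$ is \emph{saturated} if it realizes all
types over sets of size less than $|M|$.}
Their model has cardinality $2^{\gc}$, whereas an ordinary ultrapower
$\R^{\N}/U$ has cardinality $\gc$. We show that this extra exponential cannot
be avoided, and we find the exact bound for every degree of saturation.
At some degrees no extra exponential is needed.

For an uncountable regular cardinal $\kappa$ put
\[
\sigma(\kappa)=\bigl(\sup\{2^{2^{\lambda}}:\lambda<\kappa
\text{ is an infinite regular cardinal}\}\bigr)^{<\kappa}.
\]
Thus $\sigma(\lambda^+)=2^{2^\lambda}$ for regular $\lambda$, but
$\sigma(\lambda^+)=2^\lambda$ for a singular strong limit $\lambda$.
Singular degrees of saturation reduce to regular ones
(Proposition~\ref{sing}). ROD means definable from a real and ordinals, and
$\PA$ is Peano arithmetic. An \emph{Easton model} is a generic extension of a
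model of GCH by the Easton product which adds $F(\lambda)$ Cohen subsets to
every infinite regular $\lambda$. Here $F$ is any nondecreasing
cardinal-valued class function with $\cf F(\lambda)>\lambda$.

\begin{theorem}\label{main}
Let $\kappa$ range over uncountable regular cardinals.
\begin{enumerate}
\item {\rm($\ZFC$)} There is a $\kappa$-saturated extension of $\R$ of
cardinality at most $\sigma(\kappa)$, defined by a fixed formula with $\kappa$
as the only parameter.
\item This is optimal for all $\kappa$ at once. In every Easton model, each
ROD $\kappa$-saturated model of $\PA$, and hence each ROD $\kappa$-saturated
extension of $\R$, has cardinality at least $\sigma(\kappa)$.
\item After adding $\gc$ Cohen reals to any model of $\ZFC$, each ROD
countably saturated model of $\PA$ has cardinality at least
$\sigma(\aleph_1)=2^{\gc}$. So does each ROD proper extension of $\R$, with no
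assumption of saturation.
\end{enumerate}
\end{theorem}

A saturated extension is determined up to isomorphism by its cardinality.
This is relevant to the demand for a unique hyperreal line, discussed by
Keisler \cite{Kei}. Under GCH such extensions exist in all regular
cardinalities $\kappa\ge\aleph_3$. Theorem~\ref{main} tells us which of these
isomorphism types must have a definable member.

\begin{corollary}\label{gch}
Assume GCH. If $\kappa$ is inaccessible or the successor of a singular
cardinal, then there is a saturated extension of cardinality $\kappa$
definable from $\kappa$. In particular, one of cardinality
$\aleph_{\omega+1}$ is definable without parameters. It is consistent with GCH
that there is no ROD saturated extension of any other cardinality.
\end{corollary}

The least cardinality of a definable hyperreal field was asked for by
Herzberg, Kanovei, Katz and Lyubetsky \cite[4.6]{HKKL}. Friedman \cite{Fr}
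had announced in 2002, with a brief outline, that after adding $\aleph_1$
Cohen reals to $\bL$ every nonempty ordinal-definable set of non-principal
ultrafilters on $\N$ has size at least $\aleph_2$, so that no proper extension
of size $\gc$ is ordinal-definable there. We know of no published proof, and
Friedman and Enayat raised the question again in 2009 \cite{En}. The last
assertion of (iii) confirms Friedman's announcement and extends it to
arbitrary ground models and cardinal arithmetic.

That assertion is the easy part of the lower bound, as it comes from counting
ultrafilters on $\N$. Such a count never gives more than $2^{\gc}$. Nor does it
apply to models of $\PA$, which come with no map $X\mapsto{}^*X$. Indeed,
Schmerl proved that true arithmetic has a Borel $\aleph_0$-saturated model
(reported in \cite{Si}). As for (i), definable $\kappa$-saturated extensions,
with no estimate of size, and definable special extensions are noted in
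\cite[\S4]{KS}.

One can also try to weaken the use of Choice. By \cite{HKKL}, a definable
proper extension exists given countable choice for sets of reals and a
non-principal ultrafilter on $\N$ \emph{with a well-orderable base}. The
existence of some non-principal ultrafilter is necessary. It is remarked in
\cite[4.4]{HKKL} that it is not sufficient in the basic Cohen model, where
countable choice fails. We show that Dependent Choices do not help.

\begin{theorem}\label{zf}
If $\ZF$ is consistent, then so is $\ZF+\DC$ together with the following:
there is a non-principal ultrafilter on $\N$, and hence a countably saturated
extension of $\R$, but no proper extension of $\R$ is ROD.
\end{theorem}

The upper bound (Section~\ref{s1}) is a small modification of the
construction in \cite{KS}. Ultrafilters on singular cardinals are left out,
since a type of singular size can be realized in two steps without them.
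Section~\ref{s2} counts ultrafilters by reversing the tails of Cohen reals, a
device of Feferman \cite{Fe}. The main argument occupies Sections~\ref{s3}
and~\ref{s4}. If a definable model is small, then the names of its elements
have stabilizers of small index, so they are fixed by almost all tail
reversals. Saturation then yields a name $\dot n$ and an automorphism $\tau$ of
order $3$ such that $\dot n<\tau\dot n$ is forced, which is impossible.
Theorem~\ref{zf} is proved in Section~\ref{s5}.

\section{The extension}\label{s1}

Fix $\kappa$ and write $\sigma=\sigma(\kappa)$. We have $\kappa\le\sigma$, and
$\sigma^{<\kappa}=\sigma$ because $\kappa$ is regular.

Following \cite{KS}, we index ultrafilters by their enumerations. Let $A$ be
the set of pairs $a=\ang{\lambda_a,f_a}$, where $\lambda_a<\kappa$ is an
infinite \emph{regular} cardinal and $f_a$ maps the cardinal $2^{\lambda_a}$
onto an ultrafilter $D_a$ on $\lambda_a$. Then $|A|\le\sigma$. Order $A$ first
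by $\lambda_a$ and then lexicographically by $f_a$, where subsets of
$\lambda_a$ are themselves compared lexicographically. This linear order is
definable from $\kappa$.

For finite $u=\{a_1<\dots<a_n\}\subseteq A$ let $I_u=\prod_{a\in u}\lambda_a$.
Define an ultrafilter $D_u$ on $I_u$ by
\[
X\in D_u\iff D_{a_n}k_n\dots D_{a_1}k_1\;(\ang{k_1,\dots,k_n}\in X),
\]
where $Dk$ is the quantifier ``for $D$-almost all $k$''. Vacuous quantifiers
can be deleted, so for $u\subseteq v$ the projection $I_v\to I_u$ sends $D_v$
to $D_u$. Hence, for any structure $M$, the ultrapowers $M^{I_u}/D_u$ form a
directed system of elementary embeddings. Let $M'$ be its direct limit.
(Direct limits are taken as quotients of disjoint unions, so no choices are
made.) Then $M'$ is an elementary extension of $M$, definable from $M$ and
$\kappa$. It contains an elementary copy over $M$ of $M^\lambda/U$ for every
infinite regular $\lambda<\kappa$ and every ultrafilter $U$ on $\lambda$. If
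$|M|\le\sigma$, then $|M'|\le\sigma\cdot\sigma^{<\kappa}=\sigma$.

Let $M_0$ be $\R$ with all its relations, let $M_{\alpha+1}=M_\alpha'$, and
take direct limits at limit ordinals $\alpha\le\kappa$. We treat this system as
an elementary chain.

\begin{lemma}\label{two}
Let $\alpha<\kappa$. Every finitely satisfiable set $\Phi$ of fewer than
$\kappa$ formulas with parameters in $M_\alpha$ is realized in $M_{\alpha+2}$.
\end{lemma}

\begin{proof}
Suppose first that $|\Phi|\le\lambda$ for an infinite regular
$\lambda<\kappa$. List the finite subsets of $\Phi$ as $s_i$, $i<\lambda$, and
let $b_i\in M_\alpha$ satisfy $s_i$. Some ultrafilter $U$ on $\lambda$ contains
all the sets $\{i:\varphi\in s_i\}$, $\varphi\in\Phi$. The class of
$\ang{b_i:i<\lambda}$ realizes $\Phi$ in $M_\alpha^\lambda/U$. So $\Phi$ is
realized in $M_{\alpha+1}$.

Otherwise $|\Phi|$ is singular. Put $\lambda=\cf|\Phi|$ and write $\Phi$ as an
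increasing union of sets $\Phi_i$, $i<\lambda$, of smaller size. By the first
case, each $\Phi_i$ is realized by some $b_i\in M_{\alpha+1}$. Let $U$ be an
ultrafilter containing all final segments of $\lambda$. The class of
$\ang{b_i:i<\lambda}$ realizes $\Phi$ in $M_{\alpha+1}^\lambda/U$. So $\Phi$ is
realized in $M_{\alpha+2}$.
\end{proof}

Fewer than $\kappa$ elements of $M_\kappa$ always lie in one $M_\alpha$ with
$\alpha<\kappa$. Thus $M_\kappa$ is $\kappa$-saturated. It is definable from
$\kappa$ and has size at most $\sigma$. This proves Theorem~\ref{main}(i).

The following standard observation disposes of singular degrees.

\begin{proposition}\label{sing}
If $\nu$ is singular, then every $\nu$-saturated extension is
$\nu^+$-saturated. In particular, its cardinality exceeds $\nu$.
\end{proposition}

\begin{proof}
Let $\Phi$ be finitely satisfiable and of size $\nu$. Write it as an increasing
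union of smaller sets $\Phi_i$, $i<\cf\nu$, and let $b_i$ realize $\Phi_i$.
Code finite sets of reals by reals, and let $E(x,y)$ say that $x$ belongs to
the set coded by $y$. For each $i$, the formulas $E(b_j,y)$ for $j\ge i$ and
$\forall x\,(E(x,y)\to\varphi(x))$ for $\varphi\in\Phi_i$ are finitely
satisfiable. Let $y_i$ realize them. Now $\{E(x,y_i):i<\cf\nu\}$ is finitely
satisfiable, and any realization of it realizes $\Phi$.
\end{proof}

\section{The ultrafilters}\label{s2}

$\Add(\lambda,\theta)$ is the forcing whose conditions are the partial
functions $\theta\times\lambda\to2$ of size less than $\lambda$.

\begin{proposition}\label{ultra}
Let $V\models\ZFC$, let $\theta^{\aleph_0}=\theta>\aleph_0$ in $V$, and let $G$
be $\Add(\omega,\theta)$-generic. In $V[G]$, every nonempty ROD set $\cU$ of
non-principal ultrafilters on $\N$ has cardinality $2^\theta=2^{\gc}$.
\end{proposition}

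\begin{proof}
The forcing preserves cardinals and the value of $2^\theta$, and makes
$\gc=\theta$. The real parameter depends on countably many coordinates. We
absorb them into the ground model, so that $\cU$ is defined with parameters in
$V$. Let $c_\alpha\subseteq\N$, $\alpha<\theta$, be the Cohen reals. Take
$U=\dot U^G\in\cU$ and $p_0\in G$ forcing that $\dot U$ belongs to the set so
defined.

For $k<\omega$, let $Z_k$ be the set of $\alpha$ such that
``$\dot c_\alpha\in\dot U$'' is decided by some $p\in G$ with $p\le p_0$ and
$\dom p\subseteq\theta\times k$. These sets cover $\theta$, and
$\cf\theta>\omega$. Fix $k$ with $|Z_k|=\theta$. Note that $Z_k$ belongs to
$W=V[G\res(\theta\times k)]$.

For $X\subseteq Z_k$ with $X\in W$, let $G_X$ be obtained from $G$ by reversing
all bits in $X\times[k,\omega)$. This applies an automorphism lying in $W$ to
the remaining part of the generic. So $G_X$ is $V$-generic and $V[G_X]=V[G]$.
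Since $G_X$ agrees with $G$ on $\theta\times k$, we have
$U_X=\dot U^{G_X}\in\cU$, and
\[
\dot c_\alpha^{G_X}\in U_X\iff c_\alpha\in U\qquad(\alpha\in Z_k).
\]
Here $\dot c_\alpha^{G_X}$ equals $c_\alpha$ if $\alpha\notin X$, and differs
finitely from $\N\setminus c_\alpha$ if $\alpha\in X$. Therefore $X$ is the set
of $\alpha\in Z_k$ for which $U$ and $U_X$ disagree about $c_\alpha$. So
$X\mapsto U_X$ is injective, and there are $2^\theta$ such sets $X$.
\end{proof}

A proper extension of $\R$ is non-Archimedean, so it contains infinite
integers $h>0$. Each of them gives a non-principal ultrafilter
$\{X\subseteq\N:h\in{}^*X\}$. If the extension is ROD, so is the set of these
ultrafilters. Taking $\theta=\gc$, we obtain the last assertion of
Theorem~\ref{main}(iii).

\section{The group}\label{s3}

Elements of an arbitrary definable model may be sets of any rank, and nothing
is known in advance about the supports of their names. The next lemma will
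serve as a substitute. Its first step, finding a block onto which $H$ projects
fully, comes from the proof of the small index property by Dixon, Neumann and
Thomas \cite{DNT}.

For a group $K$, let $K^\theta$ be the full direct power, and let
$K_i\le K^\theta$ be its $i$th factor.

\begin{lemma}\label{group}
Let $\theta$ be infinite and let $H\le K^\theta$ have index less than
$2^\theta$. For all but fewer than $\theta$ indices $i$, the group $H$ contains
every commutator of two elements of $K_i$.
\end{lemma}

\begin{proof}
Otherwise there are a set $B\subseteq\theta$ of size $\theta$ and elements
$a_i,b_i\in K_i$, $i\in B$, with $[a_i,b_i]\notin H$. Split $B$ into $\theta$
blocks $B_\xi$, each of size $\theta$. Let $H_\xi$ be the projection of $H$ to
$K^{B_\xi}$. If every $H_\xi$ were proper, then $H$ would lie in the subgroup
$\{g:\forall\xi\;(g\res B_\xi\in H_\xi)\}$, whose index is at least $2^\theta$.
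So we can fix $\xi$ with $H_\xi=K^{B_\xi}$.

For $X\subseteq B_\xi$, let $a_X\in K^\theta$ have the value $a_i$ at each
$i\in X$ and the value $1$ elsewhere. There are distinct $X,Y$ with
$a_XH=a_YH$. Interchanging them if necessary, pick $i\in Y\setminus X$. Then
$h=a_X^{-1}a_Y\in H$ is trivial outside $B_\xi$ and has the value $a_i$ at $i$.
Choose $g\in H$ with the value $b_i$ at $i$ and the value $1$ on the rest of
$B_\xi$. At each coordinate other than $i$, one of $h,g$ is trivial. Hence
$[a_i,b_i]=[h,g]\in H$, a contradiction.
\end{proof}

\section{The cut}\label{s4}

\begin{lemma}\label{code}
If $\nu$ is infinite and $M\models\PA$ is $\nu^+$-saturated, then
$|M|^\nu=|M|$.
\end{lemma}

\begin{proof}
Fix distinct $y_\xi\in M$, $\xi<\nu$. Given any $b_\xi\in M$, $\xi<\nu$,
saturation provides an element coding a sequence whose $y_\xi$th term is
$b_\xi$ for every $\xi$.
\end{proof}

\begin{theorem}\label{local}
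In $V\models\ZFC$, let $\lambda$ be infinite and regular,
$\lambda^{<\lambda}=\lambda$, and $\theta^\lambda=\theta>\lambda$. Let
$P=P_0\times\Add(\lambda,\theta)$, where $|P_0|\le\theta$. Assume that $P$
preserves cardinals and has the $\lambda^+$-chain condition, and let $G$ be
$P$-generic.

In $V[G]$, let $M$ be a $\lambda^+$-saturated model of $\PA$, definable from an
element of $V$ and a function $z:\lambda\to\Ord$. Then
$|M|\ge2^\theta=2^{2^\lambda}$.
\end{theorem}

\begin{proof}
$P$ has size $\theta$ and has $\theta$ antichains. So $2^\lambda=\theta$ in
$V[G]$, and $2^\theta$ has the same value in $V$ and $V[G]$. Suppose that
$\mu=|M|<2^\theta$. By Lemma~\ref{code}, $\mu^\lambda=\mu$ in $V[G]$. Hence
$\mu\ge\theta$, and $\mu^\lambda=\mu$ in $V$ too.

Some condition forces that the given definition, with a name $\dot z$ for $z$,
defines a $\lambda^+$-saturated model $\dot M$ of $\PA$ of size $\mu$. By the
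chain condition we may assume that this condition and $\dot z$ involve at most
$\lambda$ of the $\theta$ coordinates. Move those coordinates into $P_0$ and
restrict $P_0$ below the condition. Then all of the above is forced by the
trivial condition, and $\dot z$ is a $P_0$-name. Let $Q$ be the remaining
factor $\Add(\lambda,\theta)$. Re-index its coordinates by
$\theta\times\theta$, and call the sets $\{i\}\times\theta$ \emph{rows}. From
now on we work in $V$.

\medskip\noindent
\emph{Step 1: stabilizers.}
An \emph{$M$-name} is a name forced to denote an element of $\dot M$. We
identify two $M$-names if they are forced to be equal. Fix a name for a
bijection $\mu\to\dot M$. An $M$-name is then determined by a function from a
maximal antichain into $\mu$. So there are at most
$\theta\cdot\mu^\lambda=\mu$ of them.

An automorphism $\pi$ of $Q$ acts on $P$ and fixes the parameters in the
definition of $\dot M$. It therefore permutes the $M$-names, and for each
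arithmetical formula $\psi$,
\begin{equation}\label{sym}
p\Vdash\dot M\models\psi(\dot x_1,\dots,\dot x_m)
\iff
\pi p\Vdash\dot M\models\psi(\pi\dot x_1,\dots,\pi\dot x_m).
\end{equation}

For a coordinate $\alpha\in\theta\times\theta$ and an even ordinal
$\eta<\lambda$, let $\gamma_{\alpha\eta}$ be the automorphism of $Q$ which
reverses all bits in $\{\alpha\}\times[\eta,\lambda)$. Call it a \emph{flip at
$\alpha$}. We claim that for any set $S$ of at most $\lambda$ $M$-names:
\begin{itemize}
\item[(A)] for all but fewer than $\theta$ coordinates $\alpha$, every flip at
$\alpha$ fixes $S$ pointwise;
\item[(B)] there is a row such that every $3$-cycle of coordinates in that row
fixes $S$ pointwise.
\end{itemize}
Indeed, in any group acting by automorphisms of $Q$, the pointwise stabilizer
of $S$ has index at most $\mu^\lambda=\mu<2^\theta$.

For (A), let $K$ be the automorphism group of $\Add(\lambda,1)$, and apply
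Lemma~\ref{group} to $K^{\theta\times\theta}$ acting coordinatewise. A flip is
a commutator in its factor: if $a$ reverses the bits in the even positions
$\ge\eta$, and $b$ interchanges the positions $2\xi$ and $2\xi+1$ for all
$\xi$, then $[a,b]=abab$ reverses all bits in positions $\ge\eta$.

For (B), apply Lemma~\ref{group} to $\mathrm{Sym}(\theta)^\theta$, whose $i$th
factor permutes the $i$th row. Every $3$-cycle is a commutator of two
transpositions.

\medskip\noindent
\emph{Step 2: a tree in the model.}
Write $x[k]$ for the $k$th binary digit of $x$. Two binary sequences, or two
elements of a model of $\PA$, are \emph{opposite} on an interval if their
digits differ at every point of it. Let $T=2^{<\lambda}$, computed in $V$. Thus
$|T|=\lambda$. Consider these requirements on variables $y_\xi$
($\xi<\lambda$) and $e_s$ ($s\in T$):
\begin{itemize}
\item[(a)] $y_\eta<y_\xi$ whenever $\eta<\xi$;
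\item[(b)] if $\eta<\xi\le\min(\dom s,\dom t)$ and $s,t$ are equal
(respectively, opposite) on $[\eta,\xi)$, then $e_s,e_t$ are equal
(respectively, opposite) on $[y_\eta,y_\xi)$.
\end{itemize}
Finitely many requirements can be met by standard numbers. If they mention
$y_{\xi_0},\dots,y_{\xi_m}$ with $\xi_0<\dots<\xi_m$, put $y_{\xi_j}=j$. Put
$e_s[j]=s(\xi_j)$ when $\xi_j\in\dom s$, and let all other digits of $e_s$ be
$0$. A $\lambda^+$-saturated model in a countable language realizes every
finitely satisfiable set of $\lambda$ formulas in $\lambda$ variables. So there
are $M$-names $\dot y_\xi,\dot e_s$ forced to satisfy (a) and (b). Let $S_0$ be
the set of these names.

In a generic extension, let $c:\lambda\to2$ have all its proper initial
segments in $T$. Say that $x\in M$ \emph{codes} $c$ if, for each
$\xi<\lambda$, $x$ equals $e_{c\res\xi}$ on $[y_0,y_\xi)$. By (b) and
saturation, $c$ has a code. Also by (b):
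\begin{itemize}
\item[(c)] if $x,x'$ code $c,c'$, and $c,c'$ are opposite on $[\eta,\lambda)$,
then $x,x'$ are opposite on $[y_\eta,y_\xi)$ whenever $\eta<\xi<\lambda$.
\end{itemize}
Call an $M$-name \emph{high} if it is forced to exceed every $\dot y_\xi$.

\medskip\noindent
\emph{Step 3: a point just above the cut.}
Fix a row as in (B) for $S_0$. By (A), this row has a coordinate $\alpha$ such
that all flips $\gamma_\eta=\gamma_{\alpha\eta}$ fix $S_0$ pointwise. Let
$\dot c$ name the generic function $\lambda\to2$ added at $\alpha$. Its proper
initial segments lie in $T$. Let $\dot x$ be an $M$-name forced to code
$\dot c$. Then $\gamma_\eta\dot x$ is forced to code $\gamma_\eta\dot c$, which
is opposite to $\dot c$ on $[\eta,\lambda)$.

Consider the following $\lambda$ requirements on a variable $n$:
\begin{itemize}
\item[(d)] $\dot y_\xi<n$ for all $\xi<\lambda$; and $\dot x$,
$\gamma_\eta\dot x$ are opposite on the closed interval $[\dot y_\eta,n]$ for
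all even $\eta<\lambda$.
\end{itemize}
By (c), any finitely many of them are forced to hold of $n=\dot y_\zeta$ for
all large $\zeta<\lambda$. By saturation there is an $M$-name $\dot n$ forced
to satisfy them all. In particular $\dot n$ is high. We claim:
\begin{equation}\label{below}
\text{if $\dot m$ is high and fixed by all flips at $\alpha$, then }
\Vdash\dot n<\dot m.
\end{equation}
If not, some $p\in P$ forces $\dot m\le\dot n$ and
$\dot x[\dot m]=\varepsilon$, where $\varepsilon\in\{0,1\}$. As $\lambda$ is
regular, there is an even $\eta<\lambda$ above all positions used by $p$ at the
coordinate $\alpha$. Then $\gamma_\eta p=p$ and $\gamma_\eta\dot m=\dot m$. By
\eqref{sym}, $p$ also forces $(\gamma_\eta\dot x)[\dot m]=\varepsilon$. But $p$
forces $\dot y_\eta<\dot m\le\dot n$, so this contradicts (d).

\medskip\noindent
\emph{Step 4: a cycle.}
Apply (A) to $\{\dot n\}$. We get a coordinate $\beta\ne\alpha$ in our row such
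that all flips at $\beta$ fix $\dot n$. Let $\tau$ be a $3$-cycle in the row
which takes $\beta$ to $\alpha$. Since $\tau$ fixes $S_0$ pointwise,
$\tau\dot n$ is high. Since
$\gamma_{\alpha\eta}=\tau\gamma_{\beta\eta}\tau^{-1}$, all flips at $\alpha$
fix $\tau\dot n$. So $\Vdash\dot n<\tau\dot n$ by \eqref{below}. Applying
\eqref{sym} twice, we get
\[
\Vdash\ \dot n<\tau\dot n<\tau^2\dot n<\tau^3\dot n=\dot n,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, concluded]
The remaining assertion of (iii) is Theorem~\ref{local} with $\lambda=\omega$,
$\theta=\gc$ and trivial $P_0$.

For (ii), let $V[G]$ be an Easton model, let $\lambda$ be infinite and regular,
and put $\theta=F(\lambda)$. We use the standard analysis of the Easton product
$E$ \cite[Theorem~15.18 and its proof]{Je}. It preserves cardinals and
cofinalities and factors as $E^{>\lambda}\times E^{\le\lambda}$. The model
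$W=V[G^{>\lambda}]$ satisfies $\ZFC$ and has no new $\lambda$-sequences of
ordinals. So $\lambda^{<\lambda}=\lambda$ and $\theta^\lambda=\theta$ hold in
$W$. In $W$, the forcing
$E^{\le\lambda}=E^{<\lambda}\times\Add(\lambda,\theta)$ has size $\theta$ and
the $\lambda^+$-chain condition. Thus Theorem~\ref{local} applies to $V[G]$ as
an extension of $W$.

Now let $M$ be a ROD $\kappa$-saturated model of $\PA$ in $V[G]$. We have shown
that $|M|\ge2^{2^\lambda}$ for all infinite regular $\lambda<\kappa$. By
Lemma~\ref{code}, $|M|=|M|^{<\kappa}\ge\sigma(\kappa)$. For an extension of
$\R$, take $M={}^*\N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gch}]
Under GCH, $\sigma(\kappa)=\kappa$ if $\kappa$ is inaccessible or the successor
of a singular cardinal. Such a $\kappa$ exceeds the size $\aleph_2$ of the
language, so the extension given by Theorem~\ref{main}(i) is saturated and has
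size $\kappa$. If $\kappa$ is the successor of a regular cardinal, then
$\sigma(\kappa)=\kappa^+$. The Easton model with $F(\lambda)=\lambda^+$
satisfies GCH, and by Theorem~\ref{main}(ii) it has no ROD saturated extension
of such a size. Singular sizes are excluded by Proposition~\ref{sing}.
\end{proof}

\section{The choiceless model}\label{s5}

We prove Theorem~\ref{zf} by adding many ultrafilters and forgetting their
order. Let $G$ be $\Add(\omega,\omega_1)$-generic over $\bL$, and write $G_J$
for its restriction to the coordinates in $J$. Every $\omega$-sequence of
ordinals in $\bL[G]$ lies in some $\bL[G_\varepsilon]$, $\varepsilon<\omega_1$.
Each of these models has the form $\bL[r]$ for a real $r$.

In $\bL[G]$ define a forcing $\mathbb S$, without parameters, as follows. A
condition is a function $q$ on a countable subset of $\omega_1$. Each $q(i)$ is
a proper filter on $\N$ containing the cofinite sets, and some sequence of
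bases of the filters $q(i)$ belongs to $\bL[r]$ for some real $r$. Put
$q'\le q$ if $\dom q\subseteq\dom q'$ and $q(i)\subseteq q'(i)$ for all
$i\in\dom q$. By the preceding paragraph, the coordinatewise union of a
decreasing $\omega$-sequence of conditions is a condition. So $\mathbb S$ adds
no $\omega$-sequences of ordinals.

Let $H$ be $\mathbb S$-generic over $\bL[G]$. By density, it gives
non-principal ultrafilters $U_i=\bigcup_{q\in H}q(i)$, $i<\omega_1$. Write
$\vec U=\ang{U_i:i<\omega_1}$, and let $\cA$ be the set of all
$\omega$-sequences of members of $\{U_i:i<\omega_1\}$. Our model is
\[
N=\bL(\R,\cA),
\]
the least inner model of $\ZF$ with $\R$ and $\cA$ as elements.

There is a surjection $\Ord\times\R\times\cA\to N$, definable in $N$ from
$\cA$. All $\omega$-sequences of ordinals, of reals, and of members of $\cA$
belong to $N$. Hence $N$ is closed under $\omega$-sequences in $\bL[G][H]$, and
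satisfies $\DC$. The usual proofs of \L o\'s's theorem and of countable
saturation for $\R^\N/U_0$ need only countable choice. So $N$ has a countably
saturated extension of $\R$.

For $\delta<\omega_1$, a \emph{$\delta$-statement} is a sentence of the forcing
language of $\mathbb S$ which uses only the canonical names for $\cA$ and
$\vec U\res\delta$, and parameters from $\bL[G]$. Part (ii) of the next lemma
adapts the balanced conditions of Larson and Zapletal \cite{LZ} to the Cohen
model.

\begin{lemma}\label{bal}
Let $\varphi$ be a $\delta$-statement.
\begin{enumerate}
\item If $q\Vdash\varphi$, then $q\res\delta\Vdash\varphi$.
\item Suppose that $W=\bL[G_\varepsilon]$, $\varepsilon<\omega_1$, contains the
parameters of $\varphi$ and a sequence $\ang{D_i:i<\delta}$ of non-principal
ultrafilters on $\N$ in the sense of $W$. Let $q(i)$, $i<\delta$, be the filter
generated by $D_i$. Then $q$ decides $\varphi$.
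\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $q'\le q\res\delta$ forces $\neg\varphi$. Some permutation of
$\omega_1$ in $\bL$ fixes $\delta$ pointwise and moves $\dom q'\setminus\delta$
off $\dom q$. It preserves $\varphi$ and makes $q'$ compatible with $q$, a
contradiction.

(ii) Suppose not. By (i), $\bL[G]$ satisfies ``some $q_1\le q$ with domain
$\delta$ forces $\varphi$''. This assertion has parameters in $W$. By
homogeneity, it is forced over $W$ by the trivial condition of the remaining
Cohen forcing. Take a name for a real $r$ such that $\bL[r]$ contains a
sequence of bases for such a $q_1$. This name can be chosen to involve only a
countably infinite set $J$ of coordinates. So it is forced that some such $q_1$
has a sequence of bases in $W[G_J]$. By permuting coordinates, the same holds
for every countably infinite $J\subseteq\omega_1\setminus\varepsilon$ in $W$.

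The same reasoning applies to $\neg\varphi$. We obtain $q_1,q_2\le q$ with
domain $\delta$, forcing $\varphi$ and $\neg\varphi$, with sequences of bases
in $W[G_{J_1}]$ and $W[G_{J_2}]$, where $J_1\cap J_2=\varnothing$. To reach a
contradiction, we show that they are compatible.

Let $i<\delta$ and $X_j\in q_j(i)\cap W[G_{J_j}]$ for $j=1,2$. It suffices to
show that $X_1\cap X_2\ne\varnothing$. Otherwise, take names $\dot X_j\in W$ on
the coordinates $J_j$, and a pair $\ang{p_1,p_2}\in G_{J_1}\times G_{J_2}$
forcing $\dot X_1\cap\dot X_2=\varnothing$. The set
\[
Y_j=\{k:\text{some }p\le p_j\text{ forces }k\in\dot X_j\}
\]
belongs to $W$ and includes $X_j$. Its complement is therefore not in $q_j(i)$,
so $Y_j\in D_i$. Pick $k\in Y_1\cap Y_2$. Extending $p_1$ and $p_2$ separately,
we force $k\in\dot X_1\cap\dot X_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zf}]
Suppose that $N$ has a ROD proper extension ${}^*\R$, and let $h>0$ be an
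infinite integer in it. In $\bL[G][H]$, the structure ${}^*\R$ is definable
from $\cA$, a real $r$ and ordinals. Enlarging $r$, we may assume that $h$ is
definable from $\cA$, $r$, ordinals and $\vec U\res\delta$, for some
$\delta<\omega_1$. Let $q_0$ force that these definitions give an extension in
the sense of $N$ and an infinite positive integer $\dot h$ in it. We may assume
that $\dom q_0\subseteq\delta$.

Choose $W=\bL[G_\varepsilon]$ containing $r$ and a sequence of bases for $q_0$.
In $W$, choose non-principal ultrafilters $D_i$, $i<\delta$, which include
these bases for $i\in\dom q_0$. Define $q\le q_0$ on $\delta+\delta$ by letting
both $q(i)$ and $q(\delta+i)$ be the filter generated by $D_i$. Let $\tau$
interchange $i$ and $\delta+i$ for all $i<\delta$. Then $\tau q=q$, and $\tau$
preserves the definition of ${}^*\R$.

By Lemma~\ref{bal}(ii), $q$ decides the $(\delta+\delta)$-statements
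$\dot h<\tau\dot h$ and $\tau\dot h<\dot h$. They are incompatible, and $\tau$
interchanges them. Hence $q\Vdash\dot h=\tau\dot h$.

It follows that $q$ decides $\dot h\in{}^*X$ for every $X\subseteq\N$ in
$\bL[G]$. For suppose that $q_1,q_2\le q$ force $\dot h\in{}^*X$ and
$\dot h\notin{}^*X$ respectively. By Lemma~\ref{bal}(i), the condition
$(q_1\res\delta)\cup\tau(q_2\res\delta)\le q$ forces both $\dot h\in{}^*X$ and
$\tau\dot h\notin{}^*X$, which is impossible.

Thus $\{X\subseteq\N:q\Vdash\dot h\in{}^*X\}$ is a non-principal ultrafilter in
$\bL[G]$. It is definable there from elements of $W$, so it is ROD. This
contradicts Proposition~\ref{ultra}.
\end{proof}

\section{Varia}

\paragraph{1.}
The lower bounds in Theorem~\ref{main} have to be consistency results. If
$\mathbf V=\bL$, the first non-principal ultrapower $\R^\N/U$ is a definable
countably saturated extension of size $\gc$. For an example of a definable
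extension of size $\gc=\aleph_2$, see \cite[4.6]{HKKL}.

\paragraph{2.}
If $\lambda$ is a singular strong limit cardinal, such as $\beth_\omega$, then
Theorem~\ref{main}(i) gives in $\ZFC$ a $\lambda^+$-saturated extension of size
$2^\lambda$, definable from $\lambda$. By Lemma~\ref{code}, no
$\lambda^+$-saturated extension is smaller, whether definable or not.

\paragraph{3.}
The lower bound depends on the presence of the integers. The surreal numbers
of countable birthday form a definable countably saturated real closed field
of size $\gc$; see, for instance, \cite{Ha}. So under CH the ordered field
$\R^\N/U$ has a definable isomorphic copy. By Theorem~\ref{main}(iii), it is
consistent with CH that the semiring $\N^\N/U$ has none.

\paragraph{4.}
$\ZF+\DC$, if consistent, does not prove that $\PA$ has a countably saturated
model at all. Take $G$ as in Section~\ref{s5}. In $\bL[G]$, the model $\bL(\R)$
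is closed under $\omega$-sequences, so it satisfies $\DC$. Suppose that
$M\models\PA$ is countably saturated in $\bL(\R)$. Then $M$ is countably
saturated and ROD in $\bL[G]$, where we now work.

Fix a definable surjection $\Psi:\Ord\times\R\to\bL(\R)$, and put
$M_X=M\cap\Psi[X\times\R]$ for $X\subseteq\Ord$. Start with $X=\varnothing$ and
repeat the following $\omega_1$ times, taking unions at limits. For each
countable finitely satisfiable set of formulas over $M_X$, add to $X$ the least
$\xi$ such that $M_{\{\xi\}}$ contains an element realizing it in $M$. The
final $X$ is ROD and has size at most $\gc$. So $M_X$ is a ROD countably
saturated elementary submodel of $M$ of size at most $\gc$. This contradicts
Theorem~\ref{main}(iii).

\begin{thebibliography}{99}

\bibitem{DNT}
J.\,D. Dixon, P.\,M. Neumann and S. Thomas,
Subgroups of small index in infinite symmetric groups,
\emph{Bull. London Math. Soc.} 18 (1986), 580--586.

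\bibitem{En}
A. Enayat, Infinitesimal Calculus, FOM mailing list, 27 May 2009
(quoting a question of H. Friedman),\\
\texttt{cs.nyu.edu/pipermail/fom/2009-May/013757.html}.

\bibitem{Fe}
S. Feferman,
Some applications of the notions of forcing and generic sets,
\emph{Fund. Math.} 56 (1965), 325--345.

\bibitem{Fr}
H. Friedman, Sharp boundaries/tameness, FOM mailing list, 14 February 2002,\\
\texttt{cs.nyu.edu/pipermail/fom/2002-February/005252.html}.

\bibitem{Ha}
J.\,D. Hamkins,
How the continuum hypothesis could have been a fundamental axiom,
arXiv:2407.02463.

\bibitem{HKKL}
F.\,S. Herzberg, V. Kanovei, M.\,G. Katz and V. Lyubetsky,
Minimal axiomatic frameworks for definable hyperreals with transfer,
\emph{J. Symbolic Logic} 83 (2018), 385--391; arXiv:1707.00202.

\bibitem{Je}
T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{KS}
V. Kanovei and S. Shelah,
A definable nonstandard model of the reals,
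\emph{J. Symbolic Logic} 69 (2004), 159--164; arXiv:math/0311165.

\bibitem{Kei}
H.\,J. Keisler, The hyperreal line, in: P. Ehrlich (ed.),
\emph{Real Numbers, Generalizations of the Reals, and Theories of Continua},
Kluwer, 1994, 207--237.

\bibitem{LZ}
P.\,B. Larson and J. Zapletal, \emph{Geometric Set Theory},
Amer. Math. Soc., 2020.

\bibitem{Si}
S.\,G. Simpson, Explicit construction; choice and model theory,
FOM mailing list, 9 July 2003,\\
\texttt{cs.nyu.edu/pipermail/fom/2003-July/007005.html}.

\end{thebibliography}

\end{document}
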